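\documentclass[12pt,a4paper,twoside,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\sg}{\mathsf g}
\newcommand{\detp}{\det\nolimits'}
\newcommand{\detz}{\det\nolimits_\zeta}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\dist}{dist}
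\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Asymptotics of Combinatorial Determinants]
{Asymptotics of Combinatorial Determinants on Riemannian Manifolds and Gluing Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{58J52; 65N25; 81T27}

\begin{abstract}
We determine the asymptotics of the determinant of the combinatorial Hodge Laplacian, defined by Whitney forms, under standard subdivisions of a triangulated compact Riemannian manifold. Its logarithm equals that of the zeta-regularized determinant plus local terms, up to an error of order almost two in the mesh. This solves a problem of Reshetikhin and Vertman, in all dimensions and degrees. With a smaller exponent in the error, the result holds for piecewise smooth metrics. We deduce the continuum limit of the combinatorial gluing formula for a single cut, with no doubling and no product assumption.
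\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\subsection{Combinatorial and zeta-regularized determinants}
The comparison of combinatorial Laplacians with analytic ones goes back to Dodziuk \cite{Dod}, Dodziuk--Patodi \cite{DoPa} and M\"uller \cite{Mue}. Under subdivision the eigenvalues converge but the determinants diverge, and this theory yields limits only for quotients in which the divergences cancel. The approximation theorem of Reshetikhin and Vertman \cite[\S 1.3]{RV} is of this kind. It compares a manifold glued along two boundary components with its double, assumes a product metric near the cut, and gives no rate. In the last section of \cite{RV} they ask for the asymptotics of a single determinant. They predict that its logarithm consists, up to $o(1)$, of a bulk term, powers and logarithms of the mesh, a non-universal constant and the logarithm of the zeta-determinant.

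Such expansions are known in flat geometries. Rectangles, tori and boxes were treated by Duplantier--David \cite{DD}, Chinta--Jorgenson--Karlsson \cite{CJK}, Vertman \cite{Ver}, Louis \cite{Lou} and Hou--Kandel \cite{HK}. Kenyon \cite{Ken} treated rectilinear polygons. Finski \cite{Fin}, Izyurov--Khristoforov \cite{IK} and Greenblatt \cite{Gre} identified the zeta-determinant for surfaces glued from squares or equilateral triangles and for lattice polygons. For metric graphs see Jorgenson--Karlsson--Smajlovi\'c \cite{JKS}. For a curved metric the closest result we know is due to Sridhar \cite{Sri}. It concerns diagonal metrics on a rectangle and has error $O(1)$, so it does not reach the zeta-determinant. Izyurov and Khristoforov expected schemes such as Dodziuk's to be too general to admit an expansion \cite[\S 1]{IK}. We show that along standard subdivisions the expansion always exists.

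\subsection{Asymptotics of combinatorial determinants}\label{setup}
Let $M$ be a compact smooth manifold of dimension $n\ge1$, not necessarily orientable, and let $E$ be a flat Hermitian vector bundle over $M$. Let $K$ be a smooth triangulation of $M$ in which the vertices of each simplex are ordered, compatibly with passing to faces. Let $L\subset K$ triangulate a union of components of $\partial M$.

A \emph{piecewise smooth metric} $g$ is a choice of a smooth Riemannian metric $g_\tau$ on each closed $n$-simplex $\tau$ of $K$. Nothing is required along common faces. Besides smooth metrics on $M$, this covers suitably triangulated polygons and polyhedral surfaces with arbitrary angles. By the \emph{star} of $\sigma\in K$ we mean the collection of simplices containing $\sigma$, with their orderings, the metrics $g_\tau$, and the list of those that belong to $L$.

Fix a degree $q$ and a mass $m\ge0$. Let $\Delta$ be the Hodge Laplacian of $g$ on $E$-valued $q$-forms, with relative boundary conditions on $L$ and absolute ones on the rest of $\partial M$. In \S\ref{subdiv} we recall a subdivision $K_N$, $N\ge1$, which cuts each edge of $K$ into $2N$ parts. The complexes $K_1,K_2,K_4,\dots$ are the iterated standard subdivisions of Whitney \cite{Whi}. Let $\Delta_N$ be the combinatorial Laplacian of the Whitney inner product on $C_N^q=C^q(K_N,L_N;E)$. We write $\detp$ for the product of the non-zero eigenvalues.

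\begin{thm}\label{main1}
There is an exponent $\gamma\in(0,2]$, equal to $2$ if $g$ is smooth, and there are numbers $c_j$, indexed by the integers $-\gamma<j\le n$, such that for every $\delta<\gamma$, as $N\to\infty$,
\begin{equation}\label{expansion}
\begin{split}
\log\detp(\Delta_N+m^2)={}&2\,(\dim C^q_N-a)\log N+\sum_{-\gamma<j\le n}c_jN^j\\
&+\log\detz(\Delta+m^2)+O(N^{-\delta}).
\end{split}
\end{equation}
Here $a$ is the constant term in the short time expansion of $\Tr e^{-t(\Delta+m^2)}$. Each of $a,c_0,\dots,c_n$ is local: it equals $\rk E$ times a sum, over the vertices $v$ of $K$, of numbers that depend only on $q$, $m$ and the star of $v$.
\end{thm}

For $q=0$ and smooth $g$ this is the expansion predicted in \cite{RV}, with the form of the divergent terms corrected: the bulk term carries a factor $\log N$, and the powers of the mesh are negative. The examples in \S\ref{circle} show that $c_0$ cannot be omitted and that the exponent $2$ cannot be increased. On flat surfaces, \cite{IK} also allows other lattices, punctures, and changes of the boundary condition along a boundary component. We do not treat these.

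Theorem \ref{main1} comes from an expansion of the whole zeta function. For tori, expansions of this type were found by Friedli--Karlsson \cite{FK} and Meiners--Vertman \cite{MV}. Let $\zeta_N$ and $\zeta$ be the zeta functions of $\Delta_N+m^2$ and $\Delta+m^2$.

\begin{thm}\label{main2}
There are functions $Z_k$, $k\ge0$, meromorphic for $2\re z<n-k+\gamma$, with the following property. For every $z_0\in\C$ and $\delta<\gamma$, the function
\begin{equation}\label{zeta-exp}
\zeta_N(z)-\zeta(z)-\sum_{0\le k<n+\gamma-2\re z_0}Z_k(z)\,N^{n-k-2z}
\end{equation}
is holomorphic and uniformly $O(N^{-\delta})$ in a neighborhood of $z_0$.
\end{thm}

The $Z_k$ are Mellin transforms of local quantities, see \eqref{b-local} and \eqref{Z-def}. We do not assume that $\zeta$ continues meromorphically when $g$ is singular. The proof shows that for every piecewise smooth metric the heat trace has a full expansion in powers of $\sqrt t$, without logarithms. For curvilinear polygons compare \cite{NRS} and \cite{LS}.

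\subsection{Gluing formulas under subdivision}\label{intro-gluing}
Suppose $\partial M=Y_1\sqcup Y_2\sqcup Y_3$, with $Y_i$ triangulated by $L_i$. Let $f:Y_1\to Y_2$ be a diffeomorphism which is an order preserving simplicial isomorphism. Let $(M_f,K_f)$ be the result of gluing by $f$, and let $(\widetilde M,\widetilde K)$ be the double along $Y_1\sqcup Y_2$. We assume that $K_f$ and $\widetilde K$ are simplicial complexes and that $E$ comes from a flat Hermitian bundle over $M_f$. On all three manifolds we impose relative conditions on the whole boundary, and $\gamma$ denotes the least of the three exponents. Thus $\gamma=2$ in the product situation of \cite{RV}.

\begin{cor}\label{main3}
For all $q$, $m$, $g$ and $\delta<\gamma$,
\begin{align*}
\log\frac{\detp(\Delta_{K_f,N}+m^2)^2}{\detp(\Delta_{\widetilde K,N}+m^2)}
={}&-2\widetilde a\log N+\sum_{-\gamma<j<n}\widetilde c_jN^j\\
&+\log\frac{\detz(\Delta_{M_f}+m^2)^2}{\detz(\Delta_{\widetilde M}+m^2)}+O(N^{-\delta}).
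\end{align*}
The numbers $\widetilde a,\widetilde c_j$ depend only on $q$, $m$, $\rk E$, $f$ and the stars of the simplices of $L_1\sqcup L_2$. They all vanish if, for each $\sigma\in L_1$, the map $f$ extends to an isomorphism from the star of $\sigma$ to the star of $f(\sigma)$.
\end{cor}

The last condition is how we read the assumption in \cite{RV} that $f$ is an isometry of metrized complexes. It cannot be dropped, even for product metrics, see \S\ref{circle}. Under this condition the corollary gives their limit theorem in all degrees, with a rate, and without a product structure.

The double is no longer needed, however. Let $q=0$ and let $\Delta_{M_f}+m^2$ be invertible. The combinatorial Dirichlet-to-Neumann operator $\mathscr R_N$ of \cite{RV} is the self-adjoint operator on $C^0(L_{2,N};E)$ given by
\[
\langle\mathscr R_N\eta,\eta\rangle=\min\bigl\{\|d\phi\|^2+m^2\|\phi\|^2:\ \phi\in C^0(K_{f,N},L_{3,N};E),\ \phi|_{L_{2,N}}=\eta\bigr\}.
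\]
On the left, cochains are extended by zero to $K_{f,N}$.

\begin{cor}\label{main4}
There are numbers $a',c_j'$, depending only on the data listed in Corollary \ref{main3}, such that for $\delta<\gamma$
\begin{align*}
\log\det\mathscr R_N={}&2\bigl(\dim C^0(L_{2,N};E)-a'\bigr)\log N+\sum_{-\gamma<j<n}c_j'N^j\\
&+\log\frac{\detz(\Delta_{M_f}+m^2)}{\detz(\Delta_M+m^2)}+O(N^{-\delta}).
\end{align*}
\end{cor}

If the metric on $M_f$ is smooth, one may take $\gamma=2$ here. By Burghelea, Friedlander and Kappeler \cite{BFK}, the last quotient is then a local constant times the zeta-determinant of the analytic Dirichlet-to-Neumann operator.

As in \cite{CJK,IK,Gre}, we work with heat traces. After fixing notation in \S\ref{prelim}, we show in \S\ref{approx} that the discrete heat trace is close to the analytic one for $t\ge N^{-2\eta}$, where $\eta>0$ is small. In \S\ref{densities} we expand it in powers of $N$, to all orders, with a remainder that is negligible for $t\le N^{-2\eta}$. Both descriptions hold at the dividing time. In \S\ref{matching} we use this overlap to find the long time behavior of the lattice coefficients, and we prove the two theorems. No analysis of heat kernels on infinite model lattices is required. The corollaries are proved in \S\ref{gluing}, and \S\ref{conclusion} lists some open questions.

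\tableofcontents

\section{Analytic and combinatorial Laplacians}\label{prelim}

Constants $C,c>0$ never depend on $N$, and may change from line to line.

\subsection{Hodge theory}
Let $d$ be the $L^2$-closure of the exterior derivative on smooth $E$-valued forms whose pullback to $L$ vanishes. Its domain, its kernel $\cZ$ and its range $\cB$ do not depend on the metric.

\subsubsection{A smooth background metric}
Fix a smooth metric $g_0$ on $M$, with $g_0=g$ if $g$ is smooth. Let $d_0^*$, $H_0$ and $G_0$ be the adjoint of $d$, the harmonic projection and the Green operator for $g_0$. We use the following standard consequences of the ellipticity of the absolute and relative boundary problems, see \cite{Sch}. Harmonic forms are smooth, and Weyl's law holds. The space $\dom d\cap\dom d_0^*$ consists of the $H^1$-forms with zero tangential part on $L$ and zero normal part on the rest of $\partial M$. The operator $G_0$ maps $W^{l,p}$ boundedly to $W^{l+2,p}$ for integers $l\ge0$ and $2\le p<\infty$. The space $\cB$ is closed, and the $g_0$-orthogonal projections onto $\cB$ and $\cZ$ are
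\[
P_{\cB}=dd_0^*G_0,\qquad P_{\cZ}=P_{\cB}+H_0 .
\]
By interpolation they are bounded on $H^\vartheta$ for all $\vartheta\ge0$. For $v\in\dom d\cap\dom d_0^*$ we have $v=H_0v+d_0^*G_0dv+dG_0d_0^*v$, and hence
\begin{equation}\label{gaffney}
\|v\|_{W^{1,p}}\le C_p\bigl(\|v\|_{L^p}+\|dv\|_{L^p}+\|d_0^*v\|_{L^p}\bigr),\qquad 2\le p<\infty .
\end{equation}

\subsubsection{The given metric}
Unmarked norms, adjoints and orthogonality refer to $g$. We have $\langle u,v\rangle=\langle\sg u,v\rangle_{g_0}$ for a positive, piecewise smooth bundle endomorphism $\sg$, and by definition $\Delta=d^*d+dd^*$. For $\omega\in\cB$ let $S\omega$ be the primitive of least norm, and put $S=0$ on $\cB^\perp$.

Let $\mu_1\ge\mu_2\ge\dots$ be the min-max values of $S^*S$ on the exact forms of a fixed degree. Passing from $g_0$ to $g$ changes $\|\omega\|$ and $\|S\omega\|$ by bounded factors, so
\begin{equation}\label{weyl}
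\mu_j\le Cj^{-2/n}.
\end{equation}
Thus $\Delta$ has discrete spectrum. Its non-zero eigenvalues are the numbers $1/\mu_j$ for the degrees $q$ and $q+1$ together.

\subsection{Standard subdivisions}\label{subdiv}
On a simplex $\sigma=[v_0<\dots<v_p]$ with barycentric coordinates $x_i$, put $y_i=x_i+\dots+x_p$. Then $\sigma=\{1\ge y_1\ge\dots\ge y_p\ge0\}$. We cut it by the hyperplanes
\begin{equation}\label{walls}
2Ny_i\in\Z,\qquad N(y_i\pm y_j)\in\Z\quad(i\neq j).
\end{equation}
These are the walls of the affine reflection group of type $\widetilde C_p$, so the pieces are simplices. The construction is compatible with faces and defines $K_N$.

The $p$-simplices of $K_1$ in $\sigma$ are spanned by the midpoints $(v_i+v_j)/2$, with $[i,j]$ running through a maximal chain of nested intervals. This is Whitney's standard subdivision. Each of these simplices is an order preserving image of $\frac12\sigma$ under a signed permutation and an integer translation of the $y_i$. Such maps preserve \eqref{walls}. Hence $(K_1)_N=K_{2N}$, and the $K_{2^k}$ are the iterated standard subdivisions.

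Let $V$ be the vertex set of $K$. In the \emph{dilated picture} we multiply barycentric coordinates by $N$, so that $K_N$ triangulates
\[
\bigl\{x\in[0,\infty)^V:\ \operatorname{supp}x\in K,\ |x|=N\bigr\},\qquad |x|:=\textstyle\sum_v x_v .
\]
Its simplices have vertices in $\frac12\Z^V$, diameter at most $1$ in the sup norm, and finitely many shapes up to translation. We name a simplex by its barycenter $x$. For an integer $R\ge2$, let $X_R(x)$ be the union of the closed $n$-simplices of $K_N$ inside the open sup norm ball of radius $R$ about $x$. It contains every $n$-simplex that has $x$ as a face.

\begin{lem}\label{translate}
Let $x$ be a simplex of $K_N$ and $\sigma=\{v:x_v\ge R\}\ne\varnothing$. Let $\nu\in\Z^\sigma$ satisfy $x_v+\nu_v\ge R$ for $v\in\sigma$. Then $x+\nu$ is a simplex of $K_{N+|\nu|}$, and translation by $\nu$ is a simplicial isomorphism $X_R(x)\to X_R(x+\nu)$ that preserves supports. Both sets lie in the open star of $\sigma$.
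\end{lem}

\begin{proof}
In both balls the coordinates indexed by $\sigma$ are positive, and the translation does not change the others. In the dilated picture the walls are $2y_i\in\Z$ and $y_i\pm y_j\in\Z$. They do not depend on $N$ and are invariant under integer translations.
\end{proof}

\subsection{The Whitney and de Rham maps}
A cochain assigns to each oriented simplex a parallel section of $E$ over it. The Whitney map $W$ embeds $C_N^\bullet$ as a subcomplex of $\dom d$ and induces an isomorphism in cohomology \cite{Whi,Dod,Mue}. We identify $C_N^\bullet$ with its image, which defines the inner product and $\Delta_N$. In particular $\dim\ker\Delta_N=\dim\ker\Delta$. We define $\cZ_N$, $\cB_N$, $S_N$ and $\mu_j^N$ for this subcomplex as above, with $S_N=0$ on $\cB_N^\perp$ and $\mu_j^N=0$ once $j$ exceeds the dimension.

Let $I_N$ be the de Rham map, that is, integration over the simplices of $K_N$, followed by $W$. It commutes with $d$ on $C^1$-forms. On an $n$-simplex $T$ of $K_N$ it is uniformly bounded in the sup norm, and it reproduces forms with constant coefficients in barycentric coordinates. With $h=1/N$, Morrey's inequality therefore gives
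\begin{equation}\label{morrey}
\|u-I_Nu\|_{L^2(T)}\le Ch^{1+n/2-n/p}\|u\|_{W^{1,p}(T)},\qquad n<p\le\infty .
\end{equation}

\section{Approximation theory with rates}\label{approx}

For smooth metrics, estimates like those below go back to \cite{DoPa,Mue}, and they are familiar in finite element exterior calculus \cite{AFW}. We prove the versions that we need. Fix an integer $l>n/2+1$, and let $\cY$ stand for $\cB$ or $\cZ$.

\subsection{Approximation of forms}

\begin{lem}\label{interp}
\textup{(a)} If $0\le\vartheta\le l$ and $y\in\cY\cap H^\vartheta$, then $\dist(y,\cY_N)\le Ch^{\vartheta/l}\|y\|_{H^\vartheta}$.

\textup{(b)} If $\omega\in\cB_N$ and $u=d_0^*G_0\omega$, then $dI_Nu=\omega$ and $\|u-I_Nu\|\le Ch\|\omega\|$.
\end{lem}

\begin{proof}
(a) Let $\vartheta=l$. Then $y$ is $C^1$, and if $y$ is exact it has the $C^1$ primitive $d_0^*G_0y$. So $I_Ny\in\cY_N$, and \eqref{morrey} with $p=\infty$ gives the claim. For other $\vartheta$, interpolate the operator $(1-\Pi)P_\cY$ between $L^2\to L^2$ and $H^l\to L^2$, where $\Pi$ is the orthogonal projection onto $\cY_N$.

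(b) The form $\omega$ is bounded, so $u\in W^{1,p}$ for all $p<\infty$, and $u$ is continuous. On each $T$ it differs from a Whitney primitive of $\omega$ by a continuous, weakly closed form. After dilation and mollification, such a form is a uniform limit of smooth closed forms on $T$. Hence $dI_Nu=\omega$.

For the estimate we may assume that $h$ is small. Choose a coordinate ball $U$ of radius comparable to $h$ with $T\subset\frac12U$. Near $\partial M$ use instead a half-ball in boundary normal coordinates for $g_0$. Work in a parallel frame of $E$. Let $\bar u$ be the constant form whose coefficients are the means of those of $u$ over $U$, except that we take $0$ for the coefficients which the boundary condition requires to vanish on the flat part of $\partial U$. Put
\[
v=u-\bar u,\qquad \mathcal N=\sup_U|\omega|+h^{-n/2}\|u\|_{H^1(U)} .
\]
Then $v$ satisfies the boundary condition, $dv=\omega$, and $|d_0^*v|\le C|\bar u|\le C\mathcal N$. By Poincar\'e's inequality the bound
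\begin{equation}\label{boot}
\|v\|_{L^p(U')}\le Ch^{1+n/p}\mathcal N
\end{equation}
holds for $p=2$ and $U'=U$. Suppose it holds for some $p$ and some concentric $U'$. Applying \eqref{gaffney} to $v$ times a cutoff gives $\|\nabla v\|_{L^p}\le Ch^{n/p}\mathcal N$ on a slightly smaller concentric set. There Sobolev's inequality gives \eqref{boot} for every finite $p'$ with $1/p'\ge1/p-1/n$. After finitely many steps we obtain $\|u\|_{W^{1,p}(T)}\le Ch^{n/p}\mathcal N$ for some $p>n$. By \eqref{morrey},
\[
\|u-I_Nu\|^2_{L^2(T)}\le Ch^2\bigl(h^n\sup_U|\omega|^2+\|u\|^2_{H^1(U)}\bigr).
\]
Since $\omega$ is a Whitney form, $h^n\sup_U|\omega|^2$ is at most $C$ times the squared $L^2$-norm of $\omega$ on the simplices that meet $U$. The sets $U$ have bounded overlap and $\|u\|_{H^1}\le C\|\omega\|$. Summing over $T$ proves (b).
\end{proof}

The next lemma is a perturbation argument of Meyers type. It is used for Maxwell's equations in \cite{BGL}.

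\begin{lem}\label{meyers}
There is $\vartheta\in(0,\frac14]$ such that $\sg$ is bounded on $H^\vartheta$ and $\|y\|_{H^\vartheta}\le C\|P_\cY\,\sg y\|_{H^\vartheta}$ for all $y\in\cY$.
\end{lem}

\begin{proof}
Indicator functions of half-spaces are multipliers on $H^\vartheta$ for $\vartheta<\frac12$ \cite[Ch.~1, \S 11]{LM}. Hence so are those of smooth simplices, and so is $\sg$. For small $b>0$ the operator $B=P_\cY(1-b\sg)$ has norm less than $1$ on $L^2(g_0)$, and it is bounded on $H^{1/4}$. For small $\vartheta>0$ it thus has norm less than $1$ on $H^\vartheta$, equipped with the interpolation norm. Since $(1-B)y=bP_\cY\,\sg y$, the Neumann series gives the claim.
\end{proof}

We put $\gamma=2$ if $g$ is smooth, and $\gamma=2\vartheta/l$ otherwise.

\begin{prop}\label{forms}
\textup{(a)} For $\omega\in\cB_N$ we have $\|S_N\omega-S\omega\|\le CN^{-\gamma/2}\|\omega\|$.

\textup{(b)} If $y\in\cY$ is a combination of eigenforms with eigenvalues at most $\lambda$, then $\dist(y,\cY_N)\le CN^{-\gamma/2}(1+\lambda)^{l/2}\|y\|$.
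\end{prop}

\begin{proof}
(a) Since $S\omega\perp\cZ$, every primitive $v$ of $\omega$ satisfies
\begin{equation}\label{pyth}
\|v\|^2=\|S\omega\|^2+\|v-S\omega\|^2 .
\end{equation}
So $S_N\omega$ is the discrete primitive nearest to $S\omega$. Write $u=d_0^*G_0\omega=S\omega+y$ with $y\in\cZ$. By Lemma \ref{interp}(b),
\[
\|S_N\omega-S\omega\|\le Ch\|\omega\|+\dist(y,\cZ_N).
\]
If $g$ is smooth then $y=0$. Otherwise $P_\cZ\,\sg y=P_\cZ\,\sg u$, so $\|y\|_{H^\vartheta}\le C\|\omega\|$ by Lemma \ref{meyers}, and Lemma \ref{interp}(a) applies.

(b) If $g$ is smooth, then $\|y\|_{H^l}\le C(1+\lambda)^{l/2}\|y\|$. In general $d_0^*\sg y=\sg d^*y$, so $P_\cB\,\sg y=dG_0\,\sg d^*y$. Hence $\|P_\cY\,\sg y\|_{H^1}\le C(1+\lambda)^{1/2}\|y\|$, and Lemma \ref{meyers} gives the same bound for $\|y\|_{H^\vartheta}$. In both cases we conclude by Lemma \ref{interp}(a).
\end{proof}

\subsection{Approximation of heat traces}
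A \emph{weight} is a continuous function $\chi$ on $M$ which is smooth on each simplex of $K$. Let $\chi_N$ multiply the value of a cochain on a simplex by the value of $\chi$ at the barycenter. Put
\[
\theta_N(t;\chi)=\Tr\bigl(\chi_Ne^{-t(\Delta_N+m^2)}\bigr),\qquad
\theta(t;\chi)=\Tr\bigl(\chi\, e^{-t(\Delta+m^2)}\bigr).
\]
We omit $\chi$ when $\chi=1$. Other weights are needed only for the last sentence of Theorem \ref{main1}.

\begin{prop}\label{outer}
There are $A,\gamma'>0$ such that
\begin{align}
|\theta_N(t)-\theta(t)|&\le CN^{-\gamma}t^{-A}e^{-ct}, && t>0,\label{outer1}\\
|\theta_N(t;\chi)-\theta(t;\chi)|&\le C_\chi N^{-\gamma'}t^{-A}, && 0<t\le1.\label{outer2}
\end{align}
\end{prop}

\begin{proof}
We may take $m=0$. Consider the exact forms of one degree. By \eqref{pyth}, Proposition \ref{forms}(a) and the min-max principle, $\mu_j^N\le\mu_j+CN^{-\gamma}$. Since $\dim\cB_N\le CN^n$, this and \eqref{weyl} give
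\begin{equation}\label{weylN}
\mu_j,\ \mu_j^N\le Cj^{-\gamma/n}.
\end{equation}
Let $\Pi_N$ be the orthogonal projection onto $\cB_N$ and $|S|=(S^*S)^{1/2}$. By \eqref{pyth}, $\mu_j^N$ is at least the $j$-th eigenvalue of $\Pi_N|S|^2\Pi_N$, which equals that of $|S|\,\Pi_N|S|$. For a unit vector $y$ in the span of the first $j$ eigenforms, Proposition \ref{forms}(b) gives
\[
\bigl\|\Pi_N|S|y\bigr\|^2=\bigl\||S|y\bigr\|^2-\dist(|S|y,\cB_N)^2\ge\mu_j-CN^{-\gamma}\mu_j^{-l}.
\]
Therefore $-CN^{-\gamma}\mu_j^{-l}\le\mu_j^N-\mu_j\le CN^{-\gamma}$.

Put $F_t(\mu)=e^{-t/\mu}$ for $\mu>0$ and $F_t(\mu)=0$ otherwise. Then $0\le F_t'\le Ct^{-1}F_{t/2}$, and $\mu^{-l}F_{t/2}(\mu)\le Ct^{-l}F_{t/4}(\mu)$. Treating the two signs of $\mu_j^N-\mu_j$ separately, we get
\[
|F_t(\mu_j^N)-F_t(\mu_j)|\le CN^{-\gamma}\bigl(t^{-1}F_{t/2}(\mu_j^N)+t^{-1-l}F_{t/4}(\mu_j)\bigr).
\]
Sum over $j$ using \eqref{weylN}. As the kernels have equal dimension, this proves \eqref{outer1}.

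For \eqref{outer2} we regard all operators as acting on $L^2$, extended by zero, and let $\gamma'>0$ decrease from line to line. Splitting the spectrum at $\lambda\ge1$ gives
\[
\|(1-\Pi_N)S^*\|\le CN^{-\gamma/2}\lambda^{l/2}+\lambda^{-1/2}.
\]
Take $\lambda$ to be a small power of $N$. Since $S_N-S=(S_N-S)\Pi_N-S(1-\Pi_N)$, we obtain $\|S_N-S\|\le CN^{-\gamma'}$. The same bound then holds for the difference of the Green operators $G_N=S_NS_N^*+S_N^*S_N$ and $G=SS^*+S^*S$. By Fourier inversion,
\[
\|F_t(G_N)-F_t(G)\|\le C\|F_t\|_{C^3}\|G_N-G\|\le Ct^{-3}N^{-\gamma'}.
\]
Using $F_t=F_{t/2}^2$ and \eqref{weylN}, we get a bound $Ct^{-A}N^{-\gamma'}$ in trace norm.

The orthogonal projection of a harmonic form onto $\cZ_N$ is a discrete harmonic form. By Proposition \ref{forms}(b) and equality of dimensions, the two harmonic projections differ by $O(N^{-\gamma/2})$ in trace norm. So $e^{-t\Delta_N}-e^{-t\Delta}$ has trace norm at most $Ct^{-A}N^{-\gamma'}$. Finally, $\|\chi_N\phi-\chi\phi\|\le C_\chi N^{-1}\|\phi\|$ for Whitney forms $\phi$, as one sees on each simplex. Together with \eqref{weylN} this gives \eqref{outer2}.
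\end{proof}

\section{Local densities on standard subdivisions}\label{densities}

In this section we use the dilated picture.

\subsection{Local densities}
For an $n$-simplex $T$ of $K_N$, let $Q_T^g$ be the Gram matrix over $T$ of the scalar Whitney forms of its faces, for the metric $N^2g$. In dilated coordinates this metric has the coefficient matrix $g_\tau(x/N)$. There are finitely many shapes of $T$, so there is $\kappa>0$ such that $Q_T^g$ has spectrum in $[\kappa,1/\kappa]$. We choose $\kappa$ so that this remains true for any metric on $T$ whose coefficient matrices take values in the range of $g_\tau$.

A \emph{patch} $X$ is a union of closed $n$-simplices of some $K_N$. Consider families $\bQ=(Q_T)_{T\subset X}$ of complex, degree preserving matrices indexed by the faces of $T$. We call $\bQ$ \emph{admissible} if each $Q_T$ is at distance less than $\kappa/10$ from a real symmetric matrix with spectrum in $[\kappa,1/\kappa]$. The family $\bQ^g=(Q^g_T)$ is an example.

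\begin{defn}\label{density}
A \emph{local density of size $\beta$ and range $\ell\ge1$} assigns a number $\rho_X(x;\bQ)$ to each patch $X$, each $q$-simplex $x$ of $X$ and each admissible $\bQ$, such that
\begin{enumerate}
\item $\rho_X(x;\bQ)$ is holomorphic in $\bQ$ and bounded by $\beta$;
\item $|\rho_X(x;\bQ)-\rho_{X_R(x)}(x;\bQ)|\le\beta e^{-R/\ell}$ whenever $R\ge2$ and $X\supset X_R(x)$;
\item $\rho_{X_R(x)}(x;\bQ)$ is invariant under the translations of Lemma \ref{translate}.
\end{enumerate}
\end{defn}

Let $C(X)$ be the space of $E$-valued cochains on $X$ that vanish on $L_N$. Write $(\cdot,\cdot)$ and $|\cdot|$ for its Euclidean product and norm, and $d^t$ for the Euclidean adjoint of $d$. The sum of the sesquilinear forms $Q_T$ defines an operator $Q$ on $C(X)$. If $\bQ$ is admissible then, for $u\neq0$,
\begin{equation}\label{sector}
\|Q\|\le C,\qquad\re(Qu,u)\ge c|u|^2,\qquad|\arg(Qu,u)|\le\pi/16 .
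\end{equation}
Put $D=Q^{-1}d^tQ$ and $\Delta_\bQ=Dd+dD$. For $X=K_N$ and $\bQ=\bQ^g$ this is $N^{-2}\Delta_N$. For an operator $B$ we write $\tr B_{xx}$ for the trace of its diagonal block at $x$, and take it to be $0$ if $x$ is not in the index set.

\begin{lem}\label{heat-density}
For $s\ge0$, the numbers $\tr(e^{-s\Delta_\bQ})_{xx}$ form a local density of size $C(1+s)^3$ and range $C(1+s)^{1/2}$. For $s$ in a compact subset of $\C$ they form a local density of bounded size and range.
\end{lem}

\begin{proof}
Holomorphy is clear. Over the open star of a simplex, $E$ has a parallel unitary frame. There the density is $\rk E$ times the density for the trivial line bundle, and (3) follows.

For the bounds we use the method of Combes and Thomas \cite{CT}. Put $A_X=d^tQd-\lambda Q$. By \eqref{sector} and the boundedness of $d$, there is $\Lambda>1$ such that
\begin{equation}\label{coercive}
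|(A_Xu,u)|\ge c\bigl(|du|^2+|\lambda||u|^2\bigr)\qquad\text{if }|\arg\lambda|\ge\pi/4\text{ or }|\lambda|\ge\Lambda .
\end{equation}
Fix such a $\lambda$ with $0<|\lambda|\le\Lambda$. Let $\varphi(x')=\|x'-x\|_\infty$ on simplices of all degrees, and write $B_\alpha=e^{\alpha\varphi}Be^{-\alpha\varphi}$. The operators $d$ and $Q$ couple only faces of a common simplex. So $\|d_\alpha-d\|+\|Q_\alpha-Q\|\le C|\alpha|$ for $|\alpha|\le1$. It follows that
\[
((A_X)_\alpha u,u)=(Q_\alpha d_\alpha u,d_{-\alpha}u)-\lambda(Q_\alpha u,u)
\]
differs from $(A_Xu,u)$ by at most $C|\alpha|\bigl(|du|^2+|du||u|+|\alpha||u|^2+|\lambda||u|^2\bigr)$. Take $\alpha=c|\lambda|^{1/2}$ with $c$ small. Then \eqref{coercive} persists, and both $A_X^{-1}$ and $(A_X^{-1})_\alpha$ have norm at most $C/|\lambda|$.

Let $X\supset X'=X_R(x)$, let $\phi$ be a unit cochain supported on $x$, and let $\psi$ be $Q\phi$ or $d^tQ\phi$. The cochain $\psi$ is the same for $X$ and $X'$, and it is supported where $\varphi\le1$. Let $u'=A_{X'}^{-1}\psi$, extended by zero to $X$, so that $|e^{\alpha\varphi}u'|\le C/|\lambda|$. The operator $A_X$ is a sum of terms $A_T$, each of which involves only the faces of $T$. Hence
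\[
A_Xu'-\psi=\sum_{T\subset X,\ T\not\subset X'}A_Tu' .
\]
On the faces of these $T$ we have $\varphi\ge R-1$. Therefore
\begin{equation}\label{res-local}
|u'-A_X^{-1}\psi|\le C|\lambda|^{-2}\exp\bigl(-cR|\lambda|^{1/2}\bigr).
\end{equation}

Since $d^2=D^2=0$ and $(Dd-\lambda)^{-1}=A_X^{-1}Q$, we have
\[
e^{-s\Delta_\bQ}=-\frac1{2\pi i}\oint\Bigl(e^{-s\lambda}A_X^{-1}Q+\frac{e^{-s\lambda}-1}{\lambda}\,dA_X^{-1}d^tQ\Bigr)\,d\lambda
\]
for any contour around the spectrum of $Dd$. For $s\ge0$, \eqref{coercive} allows us to take the boundary of
\[
\{|\lambda|\le(1+s)^{-1}\}\cup\{|\arg\lambda|\le\pi/4,\ |\lambda|\le\Lambda\}.
\]
It has bounded length, and on it $|e^{-s\lambda}|\le e$ and $|\lambda|\ge(1+s)^{-1}$. So the bound on $A_X^{-1}$ gives (1), and \eqref{res-local} gives (2). For complex $s$ in a compact set take the circle $|\lambda|=\Lambda$.
\end{proof}

\subsection{Summation of local densities}
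We use the asymptotic Euler--Maclaurin formula of Guillemin--Sternberg \cite{GS}, in the form of \cite[Theorem 1]{Tat}. For a $p$-simplex $\sigma$, $\Phi\in C^\infty(\sigma)$ and $I\ge1$ it states that
\begin{equation}\label{EM}
\sum_{\nu\in\Z_{\ge0}^\sigma,\ |\nu|=N}\Phi(\nu/N)=\sum_{i<I}\mathsf E_i(\Phi)N^{p-i}+O(N^{p-I}).
\end{equation}
Here $\mathsf E_i(\Phi)$ is a sum of integrals, over the faces of $\sigma$, of constant coefficient derivatives of $\Phi$ of order at most $i$. By the Banach--Steinhaus theorem in $C^\infty(\sigma)$, the implied constant is bounded by a multiple of some $C^r$-norm of $\Phi$, with $r$ depending only on $p$ and $I$.

\begin{prop}\label{summation}
Let $\rho$ be a local density of size $\beta$ and range $\ell$, and let $\chi$ be a weight. There are numbers $r_k$ with $|r_k|\le C_k\beta\ell^{k+1}$ such that for all $J>n$ and $N\ge1$
\[
\Bigl|\sum_x\chi(x/N)\,\rho_{K_N}(x;\bQ^g)-\sum_{k<J}r_kN^{n-k}\Bigr|\le C_J\,\beta\,\ell^{J+1}N^{n-J}.
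\]
The constants do not depend on $\rho$. Moreover $r_k=\sum_\sigma r_k(\sigma)$, where $\sigma$ runs over the simplices of $K$ with $\dim\sigma\ge n-k$. The term $r_k(\sigma)$ is linear in $\chi$. It is determined by $\rho$ on patches in the open star of $\sigma$, and by the jets along $\sigma$ of $\chi|_\tau$ and $g_\tau$ for $\tau\supset\sigma$.
\end{prop}

\begin{proof}
Put $F_2=\rho_{X_2(x)}$ and $F_R=\rho_{X_R(x)}-\rho_{X_{R-1}(x)}$ for $R\ge3$. Then $F_R(x;\bQ)$ is holomorphic in $(Q_T)_{T\subset X_R(x)}$ and bounded by $\beta_R=8\beta e^{-R/\ell}$. We first sum $F_R$ for a fixed $R$ and $N\ge2(n+1)(R+1)$.

\emph{Sorting the simplices.} For a $q$-simplex $x$, the set $\sigma=\{v:x_v\ge R\}$ is a non-empty simplex of $K$. Let $p=\dim\sigma$. There is a unique decomposition $x=w+\nu$ with $\nu\in\Z_{\ge0}^\sigma$ and
\[
R\le w_v<R+1\quad(v\in\sigma),\qquad w_v<R\quad(v\notin\sigma).
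\]
By Lemma \ref{translate}, $w$ is a $q$-simplex of $K_{|w|}$, and $|w|\le(n+1)(R+1)\le N/2$. Conversely, each such $w$ and each $\nu\in\Z^\sigma_{\ge0}$ with $|\nu|=N-|w|$ give a $q$-simplex of $K_N$. For a given $\sigma$ the set of these $w$ does not depend on $N$. It has at most $CR^{n-p}$ elements, because barycenters have bounded denominators.

\emph{Smooth dependence.} Fix $\sigma$ and $w$. Put $\xi=\nu/|\nu|\in\sigma$ and $\varepsilon=|w|/N$. A point $x'\in X_R(w)$ corresponds to the point
\begin{equation}\label{convex}
\frac{x'+\nu}{N}=(1-\varepsilon)\,\xi+\varepsilon\,\frac{x'}{|w|}
\end{equation}
of $M$. If $x'/|w|$ lies in an $n$-simplex $\tau$, then $\tau\supset\sigma$, so the right side lies in $\tau$ for all $(\xi,\varepsilon)\in\sigma\times[0,1]$. Evaluating $g_\tau$ there defines a family of Gram matrices $\bQ(\xi,\varepsilon)$ on $X_R(w)$. They have spectrum in $[\kappa,1/\kappa]$, and each of their derivatives in $(\xi,\varepsilon)$ is bounded independently of $R$, $w$ and $T$. Set
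\[
\Phi(\xi,\varepsilon)=\chi\bigl((1-\varepsilon)\xi+\varepsilon w/|w|\bigr)\,F_R\bigl(w;\bQ(\xi,\varepsilon)\bigr).
\]
The function $F_R$ is bounded by $\beta_R$ on the ball of radius $\kappa/10$ about $\bQ(\xi,\varepsilon)$ in the norm $\max_T\|Q_T\|$. Cauchy's estimates for its Fr\'echet derivatives in this norm do not depend on the number of variables. By the chain rule, $\|\Phi\|_{C^r}\le C_r\beta_R$ for every $r$.

\emph{Summing over $\nu$ and $w$.} By Definition \ref{density}(3), $\chi(x/N)F_R(x;\bQ^g)=\Phi(\xi,\varepsilon)$. Apply \eqref{EM} with $I=J-n+p$ and with $|\nu|=(1-\varepsilon)N$ in place of $N$. Then expand each coefficient by Taylor's formula in $\varepsilon=|w|/N\le\frac12$. The sum over $\nu$ becomes
\[
\sum_{i+j<I}\frac{|w|^jN^{p-i-j}}{j!}\,\partial_\varepsilon^j\Big|_{\varepsilon=0}\Bigl[(1-\varepsilon)^{p-i}\,\mathsf E_i\bigl(\Phi(\cdot,\varepsilon)\bigr)\Bigr]+O(\beta_RR^IN^{p-I}).
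\]
Summing over $w$ and $\sigma$, and putting $k=n-p+i+j$, we obtain
\begin{equation}\label{fixedR}
\sum_x\chi(x/N)F_R(x;\bQ^g)=\sum_{k<J}\ \sum_{\dim\sigma\ge n-k}r_{k,R}(\sigma)N^{n-k}+O(\beta_RR^JN^{n-J}),
\end{equation}
where $|r_{k,R}(\sigma)|\le C_k\beta_RR^k$. These coefficients involve only derivatives at $\varepsilon=0$. By \eqref{convex} they depend only on the stated data.

\emph{Summing over $R$.} Put $r_k(\sigma)=\sum_{R\ge2}r_{k,R}(\sigma)$. The bound on $r_k$ follows from $\sum_R\beta_RR^k\le C_k\beta\ell^{k+1}$, and it implies the asserted estimate for bounded $N$. For large $N$ let $R_N$ be the largest $R$ allowed above, so that $R_N\ge cN$. Sum \eqref{fixedR} over $2\le R\le R_N$. The remainders add up to $O(\beta\ell^{J+1}N^{n-J})$. By Definition \ref{density}(2), the left sides add up to the required sum, with an error
\[
O(N^n\beta e^{-R_N/\ell})=O(\beta\ell^JN^{n-J}).
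\]
For $R>R_N$ and $k<J$ we have $R^kN^{n-k}\le CR^JN^{n-J}$. So the missing terms $r_{k,R}(\sigma)N^{n-k}$ also add up to $O(\beta\ell^{J+1}N^{n-J})$.
\end{proof}

\subsection{The discrete heat trace}

\begin{prop}\label{inner}
There are entire functions $b_k(s;\chi)$, linear in $\chi$, such that for $J>n$
\begin{equation}\label{inner1}
\Bigl|\theta_N(s/N^2;\chi)-\sum_{k<J}b_k(s;\chi)N^{n-k}\Bigr|\le C_J(1+s)^{J/2+4}N^{n-J},\qquad0\le s\le N^2 .
\end{equation}
The left side is also $O(N^{n-J})$ locally uniformly in $s\in\C$. Furthermore
\begin{equation}\label{b-local}
b_k(s;\chi)=\rk E\sum_{\dim\sigma\ge n-k}b_k(s;\chi,\sigma),
\end{equation}
where $b_k(s;\chi,\sigma)$ depends only on $q$, $m$, the star of $\sigma$ and, linearly, on the jets of $\chi$ along $\sigma$.
\end{prop}

\begin{proof}
For $m=0$ combine Lemma \ref{heat-density} and Proposition \ref{summation}. By induction on $k$, each $b_k$ is a locally uniform limit of entire functions. For $m>0$ multiply by the Taylor expansion of $\exp(-m^2s/N^2)$ and collect powers of $N$. The bound $|b_k(s;\chi)|\le C_k(1+s)^{k/2+4}$ shows that the remainder keeps its form for $s\le N^2$.
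\end{proof}

\section{From discrete heat traces to zeta-determinants}\label{matching}

\subsection{Matching the two expansions}
The bounds on $b_k$ obtained so far are crude. However, \eqref{inner1} holds to all orders, and comparison with Proposition \ref{outer} yields the true asymptotics.

\begin{prop}\label{match}
There are numbers $a_k$ such that for every $\epsilon>0$
\begin{equation}\label{b-asymp}
b_k(s)=s^{(k-n)/2}\bigl(a_k+O(s^{-\gamma/2+\epsilon})\bigr),\qquad s\ge1,
\end{equation}
and $\theta(t)\sim\sum_{k\ge0}a_kt^{(k-n)/2}$ as $t\to0$. The same holds for any weight $\chi$, with numbers $a_k(\chi)$ and with $\gamma'$ in place of $\gamma$.
\end{prop}

\begin{proof}
We treat $\chi=1$. The general case is identical, with \eqref{outer2} in place of \eqref{outer1}. Put $\alpha_k(s)=s^{(n-k)/2}b_k(s)$. Let $s\ge1$ and $0<r\le1$ be such that $N=\sqrt s/r$ is an integer. Then \eqref{outer1} and \eqref{inner1} give
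\[
\Bigl|\theta(r^2)-\sum_{k<J}\alpha_k(s)r^{k-n}\Bigr|\le C_J\bigl(s^{-\gamma/2}r^{-2A}+s^{n/2+4}r^{J-n}\bigr).
\]
Fix $\eta>0$, and take $J$ so large that $\eta(J-n)\ge n/2+4+\gamma/2$. If $r$ is comparable to $s^{-\eta}$, we get
\begin{equation}\label{overlap}
\theta(r^2)=\sum_{k<J}\alpha_k(s)r^{k-n}+O(s^{-\gamma/2+2A\eta}).
\end{equation}

Let $r_1=\sqrt s/\lceil s^{1/2+\eta}\rceil$ and $p\in\{2,3\}$. The values $r=r_1/i$, $1\le i\le J$, are allowed both for $s$ and for $p^2s$. Subtracting the two versions of \eqref{overlap} gives
\[
\sum_{k<J}\bigl(\alpha_k(p^2s)-\alpha_k(s)\bigr)r_1^{k-n}\,i^{n-k}=O(s^{-\gamma/2+2A\eta}),\qquad1\le i\le J.
\]
The matrix $(i^{n-k})$ is invertible, being a Vandermonde matrix up to row factors. Hence $\alpha_k(p^2s)-\alpha_k(s)=O(s^{-\gamma/2+(2A+k)\eta})$. As $\eta$ is arbitrary, this is $O(s^{-\gamma/2+\epsilon})$ for every $k$ and $\epsilon>0$.

It follows that $\alpha_k(4^js)$ converges as $j\to\infty$, uniformly in $s\ge1$. The limit $a_k(s)$ is continuous, and $\alpha_k(s)-a_k(s)=O(s^{-\gamma/2+\epsilon})$. Also $a_k(4s)=a_k(9s)=a_k(s)$. Since $\log4/\log9$ is irrational, $a_k$ is constant. This proves \eqref{b-asymp}.

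Given a small $r$, take $N=\lceil r^{-1-1/(2\eta)}\rceil$ and $s=(rN)^2$. Then $r$ is comparable to $s^{-\eta}$. Inserting \eqref{b-asymp} with $\epsilon=\gamma/4$ into \eqref{overlap} gives
\[
\theta(r^2)=\sum_{k<J}a_kr^{k-n}+O\bigl(r^{\gamma/(4\eta)-n-2A}\bigr).
\]
The exponent tends to infinity as $\eta\to0$, which proves the expansion of $\theta$.
\end{proof}

In particular $\zeta$ is meromorphic on $\C$ and regular at $0$. So $\detz(\Delta+m^2)=e^{-\zeta'(0)}$ is defined for every piecewise smooth metric.

\subsection{Zeta functions}
Put $\widetilde b_k(s)=b_k(s)-a_ks^{(k-n)/2}$ and
\begin{equation}\label{Z-def}
Z_k(z)=\frac1{\Gamma(z)}\Bigl(\int_0^1b_k(s)s^{z-1}ds-\frac{a_k}{z-\frac{n-k}2}+\int_1^\infty\widetilde b_k(s)s^{z-1}ds\Bigr).
\end{equation}
The first integral is continued to $\C$ by means of the Taylor series of $b_k$. The last one converges for $2\re z<n-k+\gamma$. In this half-plane the only possible pole of $Z_k$ is a simple one at $(n-k)/2$. For $k<n+\gamma$ the function $Z_k$ is regular at $0$, and
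\begin{equation}\label{Z0}
Z_k(0)=b_k(0)\quad(k\ne n),\qquad Z_n(0)=b_n(0)-a_n .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main2}]
At $z=(n-k)/2$ we have $N^{n-k-2z}=1$, and the residues of $Z_k$ and $\zeta$ are opposite. So \eqref{zeta-exp} is holomorphic near $z_0$. By the maximum principle it suffices to estimate it on a circle $|z-z_0|=\eta$, where $\eta>0$ is small and the circle avoids $\frac12\Z$. Call a term \emph{negligible} if it is $O(N^{-\gamma+C\eta})$ on this circle, with the constant $C$ in the exponent independent of $\eta$ and $J$.

Let $\cE_N(s)$ be the remainder in \eqref{inner1}, and let $\cE(t)=\theta(t)-\sum_{k<J}a_kt^{(k-n)/2}$. Put $t_0=N^{-2\eta}$ and $s_0=N^2t_0$. The kernels of $\Delta_N+m^2$ and $\Delta+m^2$ have the same dimension. So for large $\re z$
\begin{align*}
\Gamma(z)\bigl(\zeta_N(z)-\zeta(z)\bigr)={}&\int_{t_0}^\infty(\theta_N-\theta)(t)\,t^{z-1}dt-\int_0^{t_0}\cE(t)\,t^{z-1}dt\\
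&+N^{-2z}\int_0^{s_0}\cE_N(s)s^{z-1}ds+\sum_{k<J}N^{n-k-2z}\int_0^{s_0}\widetilde b_k(s)s^{z-1}ds .
\end{align*}
For large $J$ the identity extends to our circle, with the integrals in $s$ continued at $s=0$ as in \eqref{Z-def}.

The first term is negligible by \eqref{outer1}. The second is $O(t_0^{(J-n)/2+\re z})$. In the third, the interval $[1,s_0]$ contributes $O(N^{C-\eta J})$ by \eqref{inner1}. The interval $[0,1]$ contributes $O(N^{C-J})$, because $\cE_N$ is holomorphic and $O(N^{n-J})$ for $|s|\le2$. So these terms are negligible once $J$ is large in terms of $\eta$.

For the last sum put $\omega_k=\re z+(k-n-\gamma)/2+\eta$. By \eqref{b-asymp} the $k$-th integrand is $O(s^{\omega_k-1})$ for $s\ge1$. The $\omega_k$ are bounded below, so
\[
N^{n-k-2\re z}s_0^{\omega_k}=N^{-\gamma+2\eta}\,t_0^{\omega_k}
\]
is negligible. If $k<n+\gamma-2\re z_0$, then $\omega_k<0$ for small $\eta$. We may then extend the integral to infinity at negligible cost, and the term becomes $\Gamma(z)Z_k(z)N^{n-k-2z}$. For the other $k$ we have $\omega_k\ge0$. Then the integral is $O(s_0^{\omega_k}\log N)$ and the whole term is negligible. Choosing $\eta$ with $C\eta<\gamma-\delta$ finishes the proof.
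\end{proof}

\subsection{Determinants}

\begin{proof}[Proof of Theorem \ref{main1}]
Apply Theorem \ref{main2} with $z_0=0$ and differentiate, using Cauchy's estimate. This gives
\[
-\zeta_N'(0)=-\zeta'(0)+\sum_{k<n+\gamma}\bigl(2Z_k(0)\log N-Z_k'(0)\bigr)N^{n-k}+O(N^{-\delta}).
\]
By \eqref{inner1} at $s=0$ we have $\dim C_N^q=\sum_{k<n+\gamma}b_k(0)N^{n-k}+O(N^{-\gamma})$. In view of \eqref{Z0}, this proves \eqref{expansion} with
\begin{equation}\label{c-def}
a=a_n,\qquad c_j=-Z_{n-j}'(0).
\end{equation}

It remains to prove locality. Fix a smooth function $\psi\ge0$ on $[0,1]$, depending only on $n$, which vanishes near $0$ and is positive on $[\frac1{n+1},1]$. In barycentric coordinates put $\chi_v=\psi(x_v)/\sum_w\psi(x_w)$. These weights add up to $1$. The jets of $\chi_v$ along $\sigma$ vanish unless $v\in\sigma$. So by \eqref{b-local}, $b_k(s;\chi_v)/\rk E$ depends only on $q$, $m$ and the star of $v$.

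By Proposition \ref{match}, formula \eqref{Z-def} applied to $b_k(s;\chi_v)$ defines a function $Z_k(z;\chi_v)$ near $z=0$ for every $k\le n$. By linearity, $a=\sum_va_n(\chi_v)$ and $c_j=-\sum_vZ'_{n-j}(0;\chi_v)$ for $0\le j\le n$.
\end{proof}

\section{The continuum limit of the gluing formula}\label{gluing}

\subsection{Proofs of the corollaries}
By \eqref{b-asymp}, \eqref{Z-def} and \eqref{c-def}, the numbers $a$ and $c_j$ are obtained from $b_n$ and $b_{n-j}$ by fixed linear operations. So any cancellation among the terms of \eqref{b-local} for several complexes passes to the coefficients in \eqref{expansion}.

\begin{proof}[Proof of Corollary \ref{main3}]
Subtract \eqref{expansion} for $\widetilde K$ from twice \eqref{expansion} for $K_f$. The dimensions of the cochain spaces cancel. A simplex of $K$ outside $L_1\sqcup L_2$ occurs once in $K_f$ and twice in $\widetilde K$, always with the same star. Its contributions to \eqref{b-local} cancel as well.

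Only the simplices of $L_1\sqcup L_2$ remain. They have dimension less than $n$, so there is no term $N^n$. For $\sigma\in L_1$, the star in $K_f$ is glued from the stars of $\sigma$ and $f(\sigma)$ in $K$. The corresponding two stars in $\widetilde K$ are the doubles of these two halves. Under the last hypothesis of the corollary all three are isomorphic, and everything cancels.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main4}]
For a union $U$ of open simplices of $K_f\setminus L_3$, let $Q_U$ be the principal submatrix of $Q$ on the vertices of $K_{f,N}$ in $U$. Up to the scaling factor $N^n$, the matrix $Q_{L_2}\mathscr R_N$ is a Schur complement of the matrix of $\|d\phi\|^2+m^2\|\phi\|^2$. This gives the combinatorial gluing formula of \cite[\S 6]{RV}:
\[
\det\mathscr R_N=\frac{\det(\Delta_{K_f,N}+m^2)}{\det(\Delta_{K,N}+m^2)}\cdot\frac{\det Q_{K_f\setminus L_3}}{\det Q_{K_f\setminus(L_2\cup L_3)}\,\det Q_{L_2}} .
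\]
The scaling factors cancel in the second quotient. We apply Theorem \ref{main1} to the first quotient. As above, only simplices in the cut contribute to the coefficients.

For the second quotient we claim that $\tr(\log Q_U)_{xx}$ is a local density of bounded size and range. By \eqref{sector} there is $b>0$ such that $\|1-bQ_U\|\le1-c$ for all admissible $\bQ$ on all patches. Hence
\[
\log Q_U=-\log b-\sum_{j\ge1}\frac{(1-bQ_U)^j}{j}.
\]
The diagonal block at $x$ of the $j$-th term involves only $X_{j+2}(x)$, and the claim follows. By Proposition \ref{summation}, each $\log\det Q_U$ has a full expansion in the powers $N^{n-k}$. The signed sum of the three densities vanishes on patches disjoint from $L_2$. If $\sigma\notin L_2$, the open star of $\sigma$ is disjoint from $L_2$. So again only simplices in the cut contribute.
\end{proof}

\subsection{Examples on the circle}\label{circle}
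Let $q=0$ and $\varrho=2+\sqrt3$. Let $K$ be a circle of length $l$ with $p\ge3$ edges of lengths $l_1,\dots,l_p$, each parametrized with constant speed. The $i$-th edge is cut into $2N$ edges of length $h_i=l_i/2N$.

\subsubsection{The local constant}
Let $E$ be the trivial line bundle and $m=0$. Let $Q$ now be the unscaled Gram matrix, a sum of blocks $\frac{h_i}6\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. The matrix-tree theorem gives $\detp\Delta_N=l^2\prod_ih_i^{-2N}/\det Q$.

We compute $\det Q$ up to exponentially small relative errors. Eliminating the interior vertices of the $i$-th edge gives a factor $(h_i/6)^{2N-1}\varrho^{2N}/(2\sqrt3)$, and leaves the entry $\sqrt3\,h_i/6$ at each of its ends. Hence, with cyclic indices,
\[
\log\detp\Delta_N=2N\sum_i\log\frac{24N^2}{\varrho\,l_i^2}+\sum_i\log\frac{2\sqrt{l_il_{i+1}}}{l_i+l_{i+1}}+\log l^2+O(e^{-cN}).
\]
Since $\detz\Delta=l^2$, the second sum is $c_0$. It is non-zero unless all $l_i$ are equal.

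Now let $M$ be an interval with edges $l_1,\dots,l_p$. In Corollary \ref{main3} we get $\widetilde c_0=\log\bigl(4l_1l_p/(l_1+l_p)^2\bigr)$. So the combinatorial quotient tends to the analytic one only if $l_1=l_p$, although the metric is a product.

\subsubsection{The order of the error}
Let all $l_i$ be equal, and put $P=2Np$ and $h=l/P$. Let $m>0$, and let $E$ be the line bundle with holonomy $e^{i\vartheta}$. Fourier series give
\[
\det(\Delta_N+m^2)=\Bigl(\frac{6-m^2h^2}{\varrho h^2}\Bigr)^P\bigl(2\cosh P\omega-2\cos\vartheta\bigr)\bigl(1+O(\varrho^{-P})\bigr),
\]
where $\cosh\omega=(6+2m^2h^2)/(6-m^2h^2)$. Thus $P\omega=ml\,(1+m^2h^2/24+O(h^4))$, while $\detz(\Delta+m^2)=2\cosh ml-2\cos\vartheta$. The first factor shows that $c_{-1}\ne0$. The second shows that the remainder in \eqref{expansion} has exact order $N^{-2}$. Its coefficient depends on the holonomy, so no further local term can remove it.

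\section{Conclusion}\label{conclusion}

Let $M$ be closed and $m>0$. By Theorem \ref{main1}, the partition function $\det(\Delta_N+m^2)^{-1/2}$ of the combinatorial Gaussian field converges to the zeta-regularized one after multiplication by local counterterms. In \cite{RV} this is singled out as the main step towards obtaining the continuum theory as a limit of combinatorial ones. The limit of the Hilbert spaces attached to boundaries is not addressed here.

Some finer questions remain. For smooth metrics we have not identified the terms of order $N^{-2}$, which may include a logarithm. For singular metrics our exponent $\gamma$ comes from an interpolation argument, and the best value should depend on the singularities of the eigenforms along the lower dimensional faces. Finally, it would be useful to have closed formulas for the vertex contributions to $c_0$, already for flat surfaces with arbitrary cone angles.

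\end{document}
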